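\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\title[Cyclotomic expansion of generalized Jones polynomials]{A short proof of the cyclotomic expansion of generalized Jones polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berest, Gallagher and Samuelson extended Habiro's cyclotomic expansion to the three-variable polynomials $J^K_n(q,t_1,t_2)$, and expressed the generating function of its coefficients through a determinant. We give a short proof of their theorem. The deformed longitude acts on the colored Jones function as a second order difference operator. A geometric sum shows that this operator is triangular on the functions $p\mapsto q^{2Np}-q^{-2Np}$, and the determinant is that of its characteristic matrix, bordered by one row and one column. The same operator gives the Macdonald polynomial formula for $t_2=1$, and a closed formula for the coefficients expressing $J^K_n(q,t_1,t_2)$ through the colored Jones polynomials.
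\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Kauffman bracket skein module of a knot complement $S^3\setminus K$ is a module over the skein algebra of the boundary torus. One recovers the colored Jones polynomials $J_n^K(q)$ from it by applying Chebyshev polynomials in the longitude to the empty link. In \cite{BS16}, Yu.~Berest and P.~Samuelson conjectured that this module structure deforms to an action of a double affine Hecke algebra with two more parameters $t_1,t_2$ (see Conjecture~\ref{conj} below). Using the deformed longitude in place of the usual one, they defined the \emph{generalized Jones polynomials} $J_n^K(q,t_1,t_2)$.

The purpose of this paper is to give a short proof of the formula for these polynomials found by Berest, J.~Gallagher and Samuelson \cite{BGS} (see also the thesis \cite{Gal}). That formula deforms the following theorem of K.~Habiro. We write $\{n\}:=q^n-q^{-n}$ and $\bar t_j:=t_j-t_j^{-1}$; the remaining notation is fixed in Section~\ref{sec:prelim}.

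\begin{theorem}[\cite{Hab08}]\label{thm:hab}
For every knot $K\subset S^3$ there are $H^K_0,H^K_1,\ldots\in\Z[q^{\pm1}]$ such that, for all $n\ge1$,
\begin{equation}\label{eq:hab}
J_n^K(q)=\sum_{i=1}^n c_{n,i-1}\,H^K_{i-1}(q),\qquad
c_{n,i-1}:=\frac1{\{2\}}\prod_{j=1-i}^{i-1}\{2(n+j)\}.
\end{equation}
\end{theorem}

To state the deformed version, put
\begin{gather*}
\alpha^{(i)}_k:=(-1)^{i-k}\qbin{2i-1}{i-k}{q^2},\qquad \beta_N:=[N]_{q^2},\\
\theta_N:=q^{2N}t_1^{-1}+q^{-2N}t_1,\qquad \gamma_N:=\theta_N-\lambda-\lambda^{-1},\\
b_{N,M}:=\varepsilon_{N-M}\bigl(\{N+M\}-\{N-M\}\bigr),\qquad
\varepsilon_r:=\begin{cases}-\bar t_1,& r\text{ even},\\ \phantom{-}\bar t_2,& r\text{ odd},\end{cases}
\end{gather*}
and form the $2i\times 2i$ matrix
\begin{equation}\label{eq:B}
B_{2i}:=\begin{pmatrix}
0&\alpha_1^{(i)}&0&\alpha_2^{(i)}&\cdots&\alpha_i^{(i)}\\
\beta_1&\gamma_1&0&0&\cdots&0\\
\beta_2&b_{2,1}&\gamma_2&0&\cdots&0\\
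\beta_3&b_{3,1}&b_{3,2}&\gamma_3&\cdots&0\\
\vdots&\vdots&\vdots&\vdots&\ddots&\vdots\\
\beta_{2i-1}&b_{2i-1,1}&b_{2i-1,2}&b_{2i-1,3}&\cdots&\gamma_{2i-1}
\end{pmatrix}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{BGS}}]\label{thm:main}
If $K$ satisfies Conjecture~\ref{conj}, then for all $n\ge0$
\begin{equation}\label{eq:main}
J_n^K(q,t_1,t_2)=\sum_{i=1}^n\tilde c_{n,i-1}(q,t_1,t_2)\,H^K_{i-1}(q),
\end{equation}
where the coefficients do not depend on $K$ and have the generating function\footnote{We use the numbering of the arXiv version of \cite{BGS}. There the upper limit $2i-1$ in \eqref{eq:gen} is misprinted as $2k-1$, and the range $p>n$ following \eqref{eq:rec} is misprinted as $n\ge p$.}
\begin{equation}\label{eq:gen}
\sum_{n=0}^\infty\tilde c_{n,i-1}\,\lambda^n=\frac{\det B_{2i}}{\prod_{N=1}^{2i-1}\gamma_N},\qquad i\ge1 .
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.3]{BGS}}]\label{cor:int}
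The coefficients $\tilde c_{n,i-1}$, and hence the polynomials $J_n^K(q,t_1,t_2)$, lie in $\Z[q^{\pm1},t_1^{\pm1},t_2^{\pm1}]$.
\end{corollary}

Our proof uses a single operator. It acts on odd functions $f\colon\Z\to\C(q)$ by
\begin{equation}\label{eq:D}
\begin{split}
(Df)(p):={}&A_{p+1}\bigl(f(p)+f(p+1)\bigr)\\
&+A_{1-p}\bigl(f(p)+f(p-1)\bigr)-(t_1+t_1^{-1})f(p),
\end{split}
\end{equation}
where
\[
A_p:=\frac{q^{2p-1}t_1^{-1}-q^{1-2p}t_1+\bar t_2}{\{2p-1\}} .
\]
We make two observations. First, the deformed longitude acts on the function $p\mapsto J_p^K(q)$ as $-D$ (Lemma~\ref{lem:long}). Second, $D$ is triangular on the functions $f_N(p):=[Np]_{q^2}$, with entries $\theta_N$ and $b_{N,M}$ (Lemma~\ref{lem:tri}). This accounts for the large block of $B_{2i}$. The first row lists the coordinates of $p\mapsto c_{p,i-1}$ in the basis $f_N$, and the first column lists the values $f_N(1)$. Formula \eqref{eq:gen} is then the usual formula for a bordered determinant.

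The proof in \cite{BGS}, which is the only earlier one known to us, works on the other side of the topological pairing. It makes the Hecke algebra act on the skein module of the solid torus (Lemma~3.1 there), and obtains a double sequence $a_{n,p}$ whose recurrence is left to the reader (Lemma~3.3). It assembles this sequence into a series $F(U,\lambda)$, and uses auxiliary operators $P^{(i)}(X)$ to express the left side of \eqref{eq:gen} through special values of $F$ (Lemma~3.5). These values are found from a functional equation, by evaluating the Dunkl--Cherednik operator and its inverse separately (Lemma~3.6). The proof below needs no Hecke action on the solid torus, no $a_{n,p}$, $F$ or $P^{(i)}$, and no functional equation. Since $D$ acts on functions of the color, it can be applied directly to Habiro's formula.

Some ingredients are shared with earlier work. Letting the quantum torus act on functions of the color is standard (see \cite{GL05}). It is used in \cite[Section~5]{BS16}, where the deformed longitude is also identified as an Askey--Wilson operator \cite{AW85}. The cancellation of a denominator in our Lemma~\ref{lem:long} is the idea behind \cite[Lemma~3.1]{BGS}. Our Lemma~\ref{lem:tri} is a transposed form of \cite[Lemma~3.6]{BGS}, and the $q$-binomial identity \eqref{eq:qbin} also occurs in that paper. We do not assume any result proved there.

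The operator $D$ also gives the other formulas of \cite{BGS} with little work. For $k\ge1$, the Rogers polynomials $C_m(x;Q^k|Q)$ are defined by
\begin{equation}\label{eq:rogers}
\sum_{m\ge0}C_m(x;Q^k|Q)\,z^m=\prod_{l=0}^{k-1}\frac1{(1-Q^lzx)(1-Q^lzx^{-1})} .
\end{equation}
Up to factors independent of $x$, they are the Macdonald polynomials $p_m(x;Q^k|Q)$ of type $A_1$ (see \cite[Section 14.10.1]{KLS10}).

\begin{theorem}[{\cite[Theorem 1.4]{BGS}}]\label{thm:mac}
If $t_2=1$, then for $1\le i\le n$
\[
\tilde c_{n,i-1}=A_2\cdots A_i\;
\frac{p_{n-i}(q^{2i}t_1^{-1};q^{4i}|q^4)}{p_{n-i}(q^{2i};q^{4i}|q^4)}\;c_{n,i-1}.
\]
\end{theorem}

Our last result concerns the coefficients $a_{n,p}$ mentioned above. They are defined by
\begin{equation}\label{eq:rec}
a_{n+1,p}=A_pa_{n,p-1}+(A_p-A_{p+1})a_{n,p}+A_{-p}a_{n,p+1}-a_{n-1,p}\qquad(n,p\ge1),
\end{equation}
with $a_{1,1}=1$, $a_{n,0}=0$, and $a_{n,p}=0$ for $p>n$. The problem of finding them in closed form is raised in \cite[Section~1]{BGS}. Formula \eqref{eq:aJ} below is due to \cite{BGS}, while \eqref{eq:a} appears to be new.

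\begin{theorem}\label{thm:a}
If $K$ satisfies Conjecture~\ref{conj}, then
\begin{equation}\label{eq:aJ}
J_n^K(q,t_1,t_2)=\sum_{p=1}^n(-1)^{n+p}a_{n,p}\,J_p^K(q).
\end{equation}
For all $t_1,t_2$ and $1\le p\le n$,
\begin{equation}\label{eq:a}
a_{n,p}=\sum_{k=p}^n(-q^{1-k})^{n-k}\,\frac{\{p\}}{\{k\}}\qbin{2k}{k-p}{q}
A_2\cdots A_k\;C_{n-k}(q^{k+1}t_1^{-1};q^{2k}|q^2).
\end{equation}
\end{theorem}

Section~\ref{sec:prelim} recalls the definition of $J_n^K(q,t_1,t_2)$. Theorem~\ref{thm:main} and Corollary~\ref{cor:int} are proved in Sections~\ref{sec:long} and~\ref{sec:main}. Section~\ref{sec:more}, which is not needed for them, proves Theorems~\ref{thm:mac} and~\ref{thm:a}.

\section{Preliminaries}\label{sec:prelim}

This section contains only the set-up of \cite{BS16}, in the conventions of \cite[Section~2]{BGS}. The ground field is $\C(q)$, and $t_1,t_2\in\C^*$. (To treat $t_1,t_2$ as indeterminates, extend scalars; the proofs do not change.) We write
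\[
[n]_v:=\frac{v^n-v^{-n}}{v-v^{-1}},\qquad
\qbin{n}{m}{v}:=\prod_{j=1}^m\frac{[n-j+1]_v}{[j]_v}\in\Z[v^{\pm1}].
\]
The Chebyshev polynomials are given by $S_{-1}=0$, $S_0=1$ and $S_n=uS_{n-1}-S_{n-2}$. They satisfy $S_n(-u)=(-1)^nS_n(u)$ and
\begin{equation}\label{eq:cheb}
S_{n-1}(U+U^{-1})=\frac{U^n-U^{-n}}{U-U^{-1}},\qquad
\sum_{n\ge0}S_{n-1}(u)\lambda^n=\frac1{\lambda+\lambda^{-1}-u}.
\end{equation}

\subsection{Skein modules and the topological pairing}
Let $\cA$ be the quantum torus, generated by $X^{\pm1},Y^{\pm1}$ with $XY=q^2YX$. The algebra $\cA\rtimes\Z_2$ has one more generator $s$, with
\[
s^2=1,\qquad sX=X^{-1}s,\qquad sY=Y^{-1}s.
\]
By \cite{FG00}, the skein algebra of the torus is $\cA^{\Z_2}$, the longitude being $Y+Y^{-1}$. The \emph{nonsymmetric skein module} of $K$ is the left $\cA\rtimes\Z_2$-module
\[
\sK:=\cA\otimes_{\cA^{\Z_2}}K_q(S^3\setminus K),
\]
where $K_q$ denotes the Kauffman bracket skein module. The empty link gives an element $\varnothing\in\sK$ with $s\varnothing=\varnothing$.

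We use the following description of the topological pairing (\cite[Corollary~5.3 and Lemma~5.5]{BS16}). The nonsymmetric skein module of the solid torus is the right $\cA\rtimes\Z_2$-module $\C(q)[U^{\pm1}]$, with
\begin{equation}\label{eq:right}
U^p\cdot X=-q^{2p}U^p,\qquad U^p\cdot Y=U^{p-1},\qquad U^p\cdot s=-U^{-p},
\end{equation}
and its empty link is $U-U^{-1}$. Gluing the solid torus to the knot complement gives a bilinear form $\langle-,-\rangle\colon\C(q)[U^{\pm1}]\times\sK\to\C(q)$ such that $\langle u\cdot a,m\rangle=\langle u,am\rangle$ for all $a\in\cA\rtimes\Z_2$. In these terms, the Kirby--Melvin formula \cite{KM91} reads
\begin{equation}\label{eq:KM}
\begin{split}
J_n^K(q)&=(-1)^{n-1}\langle U-U^{-1},\,S_{n-1}(Y+Y^{-1})\varnothing\rangle\\
&=(-1)^{n-1}\langle U^n-U^{-n},\varnothing\rangle .
\end{split}
\end{equation}
We extend $p\mapsto J_p^K(q)$ to an odd function on $\Z$, denoted $J^K$.

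\subsection{The double affine Hecke algebra}
Invert all nonzero polynomials in $X$ in $\cA\rtimes\Z_2$. The double affine Hecke algebra $\mathscr H_{q,t_1,t_2}$ is the subalgebra of this localization generated by $X^{\pm1}$, $s$ and
\begin{equation}\label{eq:T}
T_1:=t_1sY+\frac{q\bar t_1X+\bar t_2}{qX-q^{-1}X^{-1}}\,(1-sY).
\end{equation}
The element $T_1$ satisfies the Hecke relation $(T_1-t_1)(T_1+t_1^{-1})=0$, that is, $T_1^{-1}=T_1-\bar t_1$ (see \cite{Sah99,NS04}). The deformation of $Y$ is $Y_{t_1,t_2}:=sT_1$, so the \emph{deformed longitude} is
\begin{equation}\label{eq:L}
L:=Y_{t_1,t_2}+Y_{t_1,t_2}^{-1}=sT_1+(T_1-\bar t_1)s .
\end{equation}

\subsection{The generalized Jones polynomials}
The algebra $\mathscr H_{q,t_1,t_2}$ acts on the localization $\sK^{\loc}$ of $\sK$ at the nonzero polynomials in $X$.

\begin{conjecture}[\cite{BS16}]\label{conj}
The map $\sK\to\sK^{\loc}$ is injective, and its image is stable under $\mathscr H_{q,t_1,t_2}$.
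\end{conjecture}

\begin{definition}[\cite{BS16}]
For a knot $K$ satisfying Conjecture~\ref{conj}, set
\begin{equation}\label{eq:def}
J_n^K(q,t_1,t_2):=(-1)^{n-1}\langle U-U^{-1},\,S_{n-1}(L)\varnothing\rangle .
\end{equation}
\end{definition}

\section{Proofs}

For an odd function $f$, the definition \eqref{eq:D} can be written as
\begin{equation}\label{eq:Dg}
\begin{gathered}
(Df)(p)=g(p)-g(-p)-(t_1+t_1^{-1})f(p),\\
\text{where}\quad g(p):=A_{p+1}\bigl(f(p)+f(p+1)\bigr).
\end{gathered}
\end{equation}
In particular, $Df$ is again odd. Put
\[
\Lambda_n(f):=\bigl(S_{n-1}(D)f\bigr)(1).
\]
Since $(Df)(p)$ involves only $f(p)$ and $f(p\pm1)$, and $f$ is odd, \emph{$\Lambda_n(f)$ depends only on $f(1),\dots,f(n)$}.

\subsection{The deformed longitude}\label{sec:long}

\begin{lemma}\label{lem:long}
If $K$ satisfies Conjecture~\ref{conj}, then $J_n^K(q,t_1,t_2)=\Lambda_n(J^K)$.
\end{lemma}

\begin{proof}
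For $m\in\sK$ and $p\in\Z$, put $\Phi_m(p):=2(-1)^{p-1}\langle U^p,m\rangle$. By \eqref{eq:right},
\[
\Phi_{Xm}(p)=-q^{2p}\Phi_m(p),\quad
\Phi_{Y^{-1}m}(p)=-\Phi_m(p+1),\quad
\Phi_{sm}(p)=-\Phi_m(-p).
\]
Suppose that $sm=m$. Then $\Phi_m$ is odd, so $\Phi_m(p)=(-1)^{p-1}\langle U^p-U^{-p},m\rangle$. In particular, $\Phi_\varnothing=J^K$ by \eqref{eq:KM}.

Let $m':=(t_1-T_1)m$, which lies in $\sK$ by the conjecture. From \eqref{eq:L} we get
\begin{equation}\label{eq:Lm}
-Lm=(1+s)m'-(t_1+t_1^{-1})m,
\end{equation}
so $Lm$ is again fixed by $s$. From \eqref{eq:T} and $sYm=Y^{-1}m$ we get
\[
(qX-q^{-1}X^{-1})\,m'=(qt_1^{-1}X-q^{-1}t_1X^{-1}-\bar t_2)(m-Y^{-1}m).
\]
This holds in $\sK^{\loc}$, hence in $\sK$. Apply $\Phi$ at $p$, which replaces $X$ by $-q^{2p}$, and divide by $-\{2p+1\}\neq0$. The result is
\[
\Phi_{m'}(p)=A_{p+1}\bigl(\Phi_m(p)+\Phi_m(p+1)\bigr).
\]
Comparing \eqref{eq:Lm} with \eqref{eq:Dg} now gives $\Phi_{-Lm}=D\Phi_m$. Iterating from $m=\varnothing$, we find that the right side of \eqref{eq:def} is $\Phi_{S_{n-1}(-L)\varnothing}(1)=\Lambda_n(J^K)$.
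\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
Recall that $f_N(p)=\{2Np\}/\{2\}$.

\begin{lemma}\label{lem:tri}
For all $N\ge1$, we have $Df_N=\theta_Nf_N+\sum_{M=1}^{N-1}b_{N,M}f_M$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:Dg} to $f(p)=\{2Np\}$, and put $y:=q^{2p+1}$. Then
\[
f(p)+f(p+1)=(q^N+q^{-N})(y^N-y^{-N}),\qquad
A_{p+1}=\frac{t_1^{-1}y+\bar t_2-t_1y^{-1}}{y-y^{-1}},
\]
and therefore
\begin{align*}
\frac{g(p)}{q^N+q^{-N}}&=(t_1^{-1}y+\bar t_2-t_1y^{-1})(y^{N-1}+y^{N-3}+\dots+y^{1-N})\\
&=t_1^{-1}y^N-t_1y^{-N}+\sum_{|M|<N}\varepsilon_{N-M}\,y^M .
\end{align*}
Passing from $g(p)$ to $g(p)-g(-p)$ replaces each $y^M$ by $q^M\{2Mp\}$. Collect the terms with indices $M$ and $-M$. The coefficient of $\{2Np\}$ in $(Df)(p)$ is
\[
(q^N+q^{-N})(t_1^{-1}q^N+t_1q^{-N})-(t_1+t_1^{-1})=\theta_N .
\]
For $0<M<N$, the coefficient of $\{2Mp\}$ is $\varepsilon_{N-M}(q^N+q^{-N})\{M\}=b_{N,M}$.
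\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:int}]
The product in \eqref{eq:hab} defines an odd function $c_{\bullet,i-1}\colon p\mapsto c_{p,i-1}$ on $\Z$, which vanishes for $|p|<i$. Hence $J^K$ and $\sum_{i=1}^nH^K_{i-1}\,c_{\bullet,i-1}$ agree at $p=1,\dots,n$. Applying $\Lambda_n$ and Lemma~\ref{lem:long}, we obtain \eqref{eq:main} with
\[
\tilde c_{n,i-1}:=\Lambda_n(c_{\bullet,i-1})\qquad(n\ge0,\ i\ge1).
\]

Fix $i$. The $q$-binomial theorem \cite[Section~1.3]{GR04}, in its symmetric form, states that
\begin{equation}\label{eq:qbin}
\prod_{j=1-i}^{i-1}(v^jx-v^{-j}x^{-1})=\sum_{r=0}^{2i-1}(-1)^r\qbin{2i-1}{r}{v}x^{2i-1-2r}.
\end{equation}
Taking $v=q^2$, $x=q^{2p}$ and pairing the terms $r=i-k$ and $r=i+k-1$, we get $c_{\bullet,i-1}=\sum_{k=1}^i\alpha_k^{(i)}f_{2k-1}$.

Write \eqref{eq:B} in block form as
\[
B_{2i}=\begin{pmatrix}0&\alpha\\ \beta&\Gamma\end{pmatrix},\qquad
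\Gamma=\Theta-(\lambda+\lambda^{-1})I,
\]
so that $\Theta$ is lower triangular, with entries $\theta_N$ on the diagonal and $b_{N,M}$ below it. Let $\mathbf f$ be the column of functions $f_1,\dots,f_{2i-1}$. We have shown that $c_{\bullet,i-1}=\alpha\mathbf f$ and $D\mathbf f=\Theta\mathbf f$, while $\mathbf f(1)=\beta$ by definition. Hence
\begin{equation}\label{eq:key}
\tilde c_{n,i-1}=\alpha\,S_{n-1}(\Theta)\,\beta .
\end{equation}
By \eqref{eq:cheb} and the Schur complement formula $\det B_{2i}=-\alpha\Gamma^{-1}\beta\cdot\det\Gamma$,
\[
\sum_{n\ge0}\tilde c_{n,i-1}\lambda^n=-\alpha\,\Gamma^{-1}\beta
=\frac{\det B_{2i}}{\det\Gamma}=\frac{\det B_{2i}}{\gamma_1\cdots\gamma_{2i-1}} .
\]
This proves the theorem. The corollary follows from \eqref{eq:key} and Theorem~\ref{thm:hab}, since all entries of $\alpha$, $\Theta$ and $\beta$ lie in $\Z[q^{\pm1},t_1^{\pm1},t_2^{\pm1}]$.
\end{proof}

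\begin{remark}
The conjecture was used only in Lemma~\ref{lem:long}. For an arbitrary knot one can take $\Lambda_n(J^K)$ as the definition of $J_n^K(q,t_1,t_2)$, and the proof above applies unchanged.
\end{remark}

\begin{example}
For $i=1$, formula \eqref{eq:key} gives $\tilde c_{n,0}=S_{n-1}(\theta_1)$. This is $J_n^K(q,t_1,t_2)$ for the unknot. Since $\tilde c_{2,1}=(Dc_{\bullet,1})(1)=A_2c_{2,1}$ and $H_0^K=1$, we have in general
\[
J_2^K(q,t_1,t_2)=\theta_1+(q^3t_1^{-1}-q^{-3}t_1+\bar t_2)(q^3+q^{-3})\{4\}\,H_1^K(q).
\]
\end{example}

\subsection{Proofs of Theorems \ref{thm:mac} and \ref{thm:a}}\label{sec:more}
Both theorems follow from the fact that $D$ is bidiagonal in a Newton interpolation basis. This is a classical property of Askey--Wilson operators (see \cite{AW85,VZ16}), and Newton interpolation is used in a similar way to compute Askey--Wilson moments in \cite{GITZ}. We prove the case that we need.

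Let $d\in\{1,2\}$, and \emph{assume $t_2=1$ if $d=2$}. Put $z_p:=q^{2dp}+q^{-2dp}$, so that $z_p-z_j=\{d(p+j)\}\{d(p-j)\}$. For $k\ge1$, define
\[
\phi_k(p):=\{2p\}\prod_{j=1}^{k-1}(z_p-z_j),\qquad \psi_k:=\phi_k/\phi_k(k).
\]
Thus $\psi_k(k)=1$ and $\psi_k(p)=0$ for $|p|<k$. The definition of $\Lambda_n$ gives
\begin{equation}\label{eq:Lrec}
\Lambda_0(f)=0,\quad\Lambda_1(f)=f(1),\quad
\Lambda_{n+1}(f)=\Lambda_n(Df)-\Lambda_{n-1}(f)\quad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:bi}
For $1\le k\le n$,
\[
\Lambda_n(\psi_k)=A_2\cdots A_k\;q^{-d(k-1)(n-k)}\,C_{n-k}\bigl(q^{2+d(k-1)}t_1^{-1};q^{2dk}\,|\,q^{2d}\bigr).
\]
\end{lemma}

\begin{proof}
Let $N_k:=1+d(k-1)$, and let $\cP_k$ be the space of functions $\{2p\}\,h(z_p)$ with $h$ a polynomial of degree less than $k$. This space has the basis $f_{N_1},\dots,f_{N_k}$, and its elements are determined by their values at $p=1,\dots,k$. By Lemma~\ref{lem:tri}, $D-\theta_{N_k}$ maps $\cP_k$ into $\cP_{k-1}$. (For $d=2$ we use here that $b_{N,M}=0$ when $N-M$ is odd and $t_2=1$.)

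For $k\ge2$, formula \eqref{eq:D} shows that $(D-\theta_{N_k})\psi_k$ vanishes at $p=1,\dots,k-2$ and equals $A_k$ at $p=k-1$. Therefore, with $\psi_0:=0$,
\[
D\psi_k=\theta_{N_k}\psi_k+A_k\psi_{k-1}\qquad(k\ge1).
\]
Put $E_k:=\sum_n\Lambda_n(\psi_k)\lambda^n$. By \eqref{eq:Lrec}, we have $(\lambda+\lambda^{-1}-\theta_{N_k})E_k=\psi_k(1)+A_kE_{k-1}$, where $\psi_k(1)=\delta_{k,1}$. Hence
\[
E_k=\frac{A_2\cdots A_k\,\lambda^k}{\prod_{j=1}^k(1-\lambda q^{2N_j}t_1^{-1})(1-\lambda q^{-2N_j}t_1)} .
\]
It remains to apply \eqref{eq:rogers} with $Q=q^{2d}$, $z=q^{-d(k-1)}\lambda$ and $x=q^{2+d(k-1)}t_1^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mac}]
Take $d=2$. Then $c_{\bullet,i-1}=c_{i,i-1}\psi_i$, so Lemma~\ref{lem:bi} gives
\[
\tilde c_{n,i-1}=c_{i,i-1}\,A_2\cdots A_i\;q^{-2(i-1)(n-i)}\,C_{n-i}(q^{2i}t_1^{-1};q^{4i}|q^4).
\]
If also $t_1=1$, then all $A_p=1$, and \eqref{eq:Lrec} gives $\Lambda_n(f)=f(n)$. The left side is then $c_{n,i-1}\ne0$. Dividing the formula by this special case proves the theorem.
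\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a}]
Since $A_p+A_{1-p}=t_1+t_1^{-1}$, we have
\[
(Df)(p)=A_{p+1}f(p+1)+(A_{p+1}-A_p)f(p)+A_{1-p}f(p-1).
\]
Define $a_{n,p}$ for the moment by $\Lambda_n(f)=\sum_{p=1}^n(-1)^{n+p}a_{n,p}f(p)$. Comparing the coefficients of $f(p)$ in \eqref{eq:Lrec} gives exactly \eqref{eq:rec} and its boundary conditions. So \eqref{eq:aJ} is Lemma~\ref{lem:long}.

Now take $d=1$, and apply Newton's interpolation formula to the values $f(p)/\{2p\}$ at the nodes $z_1,\dots,z_n$. It shows that $f$ agrees at $p=1,\dots,n$ with $\sum_{k=1}^nf^{[k]}\psi_k$, where
\[
f^{[k]}=\sum_{p=1}^k\frac{\phi_k(k)\,f(p)}{\{2p\}\prod_{1\le j\le k,\ j\ne p}(z_p-z_j)} .
\]
Write $\{m\}!:=\{1\}\cdots\{m\}$. Then $\phi_k(k)=\{2k\}!/\{k\}$, and the denominator equals $(-1)^{k-p}\{k+p\}!\,\{k-p\}!/\{p\}$. Thus
\[
f^{[k]}=\sum_{p=1}^k(-1)^{k-p}\frac{\{p\}}{\{k\}}\qbin{2k}{k-p}{q}f(p).
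\]
Substitute this and Lemma~\ref{lem:bi} into $\Lambda_n(f)=\sum_{k=1}^nf^{[k]}\Lambda_n(\psi_k)$. The coefficient of $f(p)$ gives \eqref{eq:a}.
\end{proof}

\begin{remark}
The polynomial $J_p^K(q)$ is the quantum trace of the universal $\mathfrak{sl}_2$ invariant of $K$ on the $p$-dimensional irreducible module $V_p$ (see \cite{Hab08}). So \eqref{eq:aJ} says that $J_n^K(q,t_1,t_2)$ is its quantum trace on the class $\sum_p(-1)^{n+p}a_{n,p}[V_p]$, which is \cite[Theorem~1.6]{BGS}. Formula \eqref{eq:a} makes this class explicit.
\end{remark}

\end{document}
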